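# Approximating the Deepest Point in an Arrangement of Hyperplanes

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a set $\mathcal E$ of $n$ linear equations in $d$ real unknowns, where $d\ge2$ is a constant. The task is to find $\mathrm{opt}(\mathcal E)$, the largest number of equations that hold simultaneously. In geometric terms, this is the depth of the deepest point in an arrangement of hyperplanes. In robust regression, it is the largest number of observations explained by one linear model. It has been known since the 1980s how to compute $\mathrm{opt}(\mathcal E)$ in $O(n^d)$ time.

We show that even very coarse approximation cannot lower this exponent. Under the Strong Exponential Time Hypothesis, for every $d\ge2$ and $\varepsilon>0$ there is a $\delta>0$ such that no $O(n^{d-\varepsilon})$-time algorithm approximates $\mathrm{opt}(\mathcal E)$ within a factor of $2^{(\log n)^\delta}$. Hence $d$ is the optimal exponent for every constant or polylogarithmic ratio. The same bound holds for maximum consensus and for the maximum depth of simplices. It also holds, with exponent $2$, for the maximum overlap of two simple polygons under translation.

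## 1 Introduction

The *depth* of a point with respect to a family of geometric objects is the number of objects that contain it. Many fitting and matching tasks ask for a deepest point. For example, each observation in linear regression defines a hyperplane in the space of models. The model with the most inliers is a deepest point of these hyperplanes, and RANSAC [12] searches for it by random sampling.

A deepest point of $n$ hyperplanes in $\mathbb R^d$ can be found in $O(n^d)$ time by building their arrangement [9]. Sampling is much faster when the maximum depth is large [6], but it does not help when the maximum depth is $n^{o(1)}$. The classical evidence of hardness in that regime comes from degeneracy testing [10, 13], which asks whether the depth is $d$ or $d+1$. It says nothing about ratios above $(d+1)/d$. In the plane, the main reduction also started from 3SUM, which now has a truly subquadratic algorithm [4]. Can a constant-factor approximation, then, be computed polynomially faster than the arrangement? For instance, can the deepest point of $n$ lines or triangles be approximated within a factor of $100$ in $O(n^{1.99})$ time?

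**Problem Statement.** A *system* $\mathcal E$ is a set of $n$ distinct equations
$$x_1+s_2x_2+\dots+s_dx_d=y,$$
where $s_2,\dots,s_d,y$ are $O(\log n)$-bit integers. Let $\mathrm{opt}(\mathcal E)$ be the maximum number of them satisfied by one $x\in\mathbb R^d$. Equivalently, it is the maximum number of the points $(s_2,\dots,s_d,y)$ on a non-vertical hyperplane. A *$\rho$-approximation* is a number between $\mathrm{opt}(\mathcal E)/\rho$ and $\mathrm{opt}(\mathcal E)$.

The Strong Exponential Time Hypothesis (SETH) [16] states that for every $\eta>0$ there is a $k$ such that $k$-SAT on $N$ variables has no $O(2^{(1-\eta)N})$-time algorithm. Our reductions are deterministic, so the randomized form of SETH gives the same bounds for randomized algorithms. Logarithms are binary.

**Our results.** Assuming SETH, we answer the question negatively in every fixed dimension. For every $\varepsilon>0$ there is a $\delta>0$ such that a $2^{(\log n)^\delta}$-approximation cannot be computed in $O(n^{d-\varepsilon})$ time (Theorem 8). This ratio exceeds every power of $\log n$. To our knowledge, no bound with the optimal exponent was known for arbitrarily large constant ratios, even in the plane.

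Section 2 stores a truth assignment in the values of integer polynomials at suitable algebraic numbers. It then expresses satisfiability through low-degree moments of these values. Section 3 contains the reduction. We guess the moments, and each family of parallel hyperplanes checks the guess along one direction. A wrong guess passes the check only at the zeros of a nonzero polynomial in the direction. The main difficulty is that directions must be small, to keep the instance small, and yet must take many more values than the degree of this polynomial. Algebraic numbers of high degree provide both properties. Section 4 transfers the bound to maximum consensus, simplices and polygon overlap.

## 2 Basic Encoding

Fix integers $d\ge2$ and $k,\Delta\ge1$, and a real $\eta\in(0,1)$. Let $\varphi$ be a CNF formula with $N$ variables and $M$ distinct clauses. Each clause has between $1$ and $k$ literals, on distinct variables. Each variable shares a clause with at most $\Delta$ other variables. Throughout, $N$ is sufficiently large, and hidden constants depend only on $d,k,\Delta,\eta$.

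Choose an integer $c>\Delta$ with $(c+k)/(c-\Delta)\le1+\eta/4$. Let $r$ be a power of two, which will be fixed in Section 3.2 as a small positive power of $N$. Set
$$q=\lceil 28/\eta\rceil,\qquad B=r^q,\qquad b=\log B.$$

### 2.1 Nodes

Put $T_0=1$. For $t\ge1$, let $T_t\in\mathbb Z[Y]$ be the monic polynomial of degree $t$ with $T_t(X+X^{-1})=X^t+X^{-t}$. Thus $T_t(2\cos x)=2\cos tx$. Write $\|f\|=\max_{y\in[-2,2]}|f(y)|$.

Every $f\in\mathbb Z[Y]$ has a unique expansion $\sum_t f_tT_t$, and its *Chebyshev coefficients* $f_t$ are integers. They are also the coefficients of the Laurent polynomial $f(X+X^{-1})$, that is, the Fourier coefficients of $f(2\cos x)$. Hence
$$|f_t|\le\|f\|.\tag{1}$$
The same holds in several variables, using products of the $T_t$ as a basis.

For each *color* $\gamma\in[c]$, define
$$g_\gamma=(4c+1)T_r-4\gamma.$$
Its roots solve $T_r=\zeta_\gamma$, where $\zeta_\gamma=4\gamma/(4c+1)\in(0,1)$. As $x$ goes from $0$ to $\pi$, the function $2\cos rx$ crosses this value $r$ times. So $g_\gamma$ has $r$ distinct roots in $(-2,2)$, which we call the *nodes* of color $\gamma$. Different colors have different nodes. Let $\Omega$ be the set of all $cr$ nodes.

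**Lemma 1.** *Every node has degree $r$ over $\mathbb Q$.*

*Proof.* From $T_{2t}=T_t^2-2$ we get $T_r\equiv Y^r\pmod 2$ and, for $r\ge4$, $T_r(0)=2$. Thus $g_\gamma$ has an odd leading coefficient, all its other coefficients are even, and its constant term is $2$ modulo $4$. It is irreducible by Eisenstein's criterion. ∎

**Lemma 2.** *Let $\Lambda\ge1$, and let $y_\omega\in[0,\Lambda]$ for each $\omega\in\Omega$. There is an $a\in\mathbb Z[Y]$ with $\deg a<cr$ and $\|a\|=O(r^3\Lambda)$ such that $|a(\omega)-y_\omega|\le cr$ for all $\omega\in\Omega$.*

*Proof.* Let $F=\prod_\gamma(T_r-\zeta_\gamma)$. We have $T_r'(2\cos x)=r\sin rx/\sin x$. Hence $\|T_r'\|\le r^2$ and $\|F'\|=O(r^2)$.

At a node $\omega=2\cos x$ we have $|\cos rx|<1/2$, so $|T_r'(\omega)|\ge1$. The numbers $\zeta_\gamma$ differ pairwise by at least $1/(c+1)$, so $|F'(\omega)|\ge(c+1)^{-c}$. By the mean value theorem, the Lagrange polynomial $F(Y)/((Y-\omega)F'(\omega))$ has norm $O(r^2)$.

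The real polynomial of degree less than $cr$ that interpolates the values $y_\omega$ therefore has norm $O(r^3\Lambda)$. Round its Chebyshev coefficients to the nearest integers. Since $\|T_t\|\le2$, this changes the polynomial by at most $cr$ in norm. ∎

### 2.2 Cells

We color the variables of $\varphi$ so that the variables of each clause have distinct colors. Process them in order, giving each the least used of its at least $c-\Delta$ permissible colors. Every color is then used at most $N/(c-\Delta)+1$ times. Let
$$m=\left\lceil\frac{N/(c-\Delta)+1}{drb}\right\rceil.$$

A *cell* is a triple $(u,\omega,e)\in[m]\times\Omega\times[d]$, with *row* $u$, node $\omega$ and *coordinate* $e$. It holds a $b$-bit symbol $v\in\{0,\dots,B-1\}$. By the choice of $m$, we can give each variable its own bit position in a cell whose node has the color of that variable.

Symbols are represented by real numbers. Put
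$$\xi=2^{-k-2},\qquad \Lambda=2Bcr/\xi,\qquad y_v=\frac{2v+1}{2B}.$$
A real number $t$ *decodes* to the symbol $v$ for which $y_v$ is nearest to $t/\Lambda$, with ties going to the smaller symbol. It is *accurate* if moreover $|t-\Lambda y_v|\le cr$. Thus any choice of real values for the cells decodes to a truth assignment.

Order the literals of each clause. For a clause $C$ with $j$ literals, let $(u_i(C),\omega_i,e_i)$ be the cell of its $i$-th variable. The *type* of $C$ lists, for each $i\le j$, the node $\omega_i$, the coordinate $e_i$, the bit position and the sign. It omits the rows. The nodes of a type have distinct colors, and there are $O((rb)^k)$ types. We write $C\in\tau$ if $C$ has type $\tau$.

### 2.3 Penalties

Let $D=2r(B/\xi)^2$. The next lemma replaces each clause with a polynomial. Its first two properties hold for all real inputs, which is needed because a solution of our system may be an arbitrary real vector.

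**Lemma 3.** *For each type $\tau$ with $j$ literals, we can compute in $r^{O(1)}$ time a rational polynomial $P_\tau(t_1,\dots,t_j)$, of degree at most $D$ in each variable, such that for all $t\in\mathbb R^j$:*

1. *$P_\tau(t)\ge0$;*
2. *$P_\tau(t)\ge1$ if the decoded symbols falsify all $j$ literals;*
3. *$P_\tau(t)\le(k+1)2^{-r}$ if every $t_i$ is accurate and the decoded symbols satisfy some literal.*

*Proof.* Let $V_i$ be the set of points $y_v$ such that $v$ satisfies the $i$-th literal. Define
$$h_i(y)=\min\{1,\;2B\cdot\mathrm{dist}(y,V_i)\}.$$
If $t_i$ decodes to a symbol that falsifies this literal, then $\mathrm{dist}(t_i/\Lambda,V_i)\ge1/(2B)$, so $h_i(t_i/\Lambda)=1$.

Let $s=(B/\xi)^2$, and let $\tilde h_i(y)=\mathbb E[h_i(\mathrm{Bin}(s,y)/s)]$ be the Bernstein polynomial of degree $s$. On $[0,1]$ we have $0\le\tilde h_i\le1$. Since $h_i$ is $2B$-Lipschitz, we also have $|\tilde h_i-h_i|\le2B/(2\sqrt s)=\xi$ there. Set
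$$P_\tau(t)=\prod_{i=1}^j\bigl(2\tilde h_i(t_i/\Lambda)\bigr)^{2r}+\sum_{i=1}^j(2t_i/\Lambda-1)^{2Br}.$$
Property 1 is immediate.

For property 2, if some $t_i/\Lambda$ lies outside $[0,1]$, then the sum is at least $1$. Otherwise every $\tilde h_i(t_i/\Lambda)$ is at least $1-\xi\ge1/2$, so the product is at least $1$.

For property 3, each $t_i/\Lambda$ is within $\xi/(2B)$ of its point $y_v$. Hence $|2t_i/\Lambda-1|\le1-1/(2B)$, and the sum is at most $ke^{-r}$. A satisfied literal has $\tilde h_i(t_i/\Lambda)\le2\xi$, so the product is at most $(2^k\cdot2\xi)^{2r}=4^{-r}$. ∎

## 3 The Reduction

We build one system for each guess of the moments of the cell values. Its equations come in parallel families, one for each of the directions defined next.

### 3.1 Directions

Let $\mathcal J$ be the family of subsets of $[c]$ of size at most $k-1$. For $J\in\mathcal J$, put
$$G_J=\lambda_J\prod_{\gamma\in J}g_\gamma.$$
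Choose the positive integers $\lambda_J$ so that the numbers $G_J(2)$ have distinct subset sums. Since $g_\gamma(2)=8c+2-4\gamma>0$, this can be done independently of $r$.

Let $\mathcal U$ be the set of the $2^r$ polynomials of degree less than $r$ whose Chebyshev coefficients lie in $\{0,1\}$. A *slope* is a polynomial
$$\sum_{J\in\mathcal J}f_JG_J,\qquad f_J\in\mathcal U.$$
It has degree less than $kr$ and norm $O(r)$.

A slope determines the polynomials $f_J$. Indeed, it can be written uniquely as $\sum_{t<r}T_t\cdot R_t(T_r)$ with polynomials $R_t$. Each $G_J$ is a polynomial in $T_r$, and $T_r(2)=2$. So $R_t(2)$ is the sum of $G_J(2)$ over those $J$ for which $T_t$ occurs in $f_J$, and this sum identifies them.

A *direction* is a vector $\theta=(1,\theta_2,\dots,\theta_d)$ in which $\theta_2,\dots,\theta_d$ are slopes. The number of directions is $K=2^{r|\mathcal J|(d-1)}$.

**Lemma 4.** *Let $\omega_1,\dots,\omega_j$ be nodes of distinct colors, where $j\le k$. Let $Q$ be a nonzero real polynomial in $j(d-1)$ variables. Then $Q$ vanishes at $(\theta_e(\omega_i))_{i\le j,\,2\le e\le d}$ for at most $K\deg(Q)/2^r$ directions $\theta$.*

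*Proof.* Choose $\theta$ uniformly, by choosing the polynomials $f_{e,J}\in\mathcal U$ of its slopes independently. Let $\gamma_i$ be the color of $\omega_i$, and put $J_i=\{\gamma_1,\dots,\gamma_j\}\setminus\{\gamma_i\}$. Then $G_{J_i}$ is nonzero at $\omega_i$ and vanishes at the other $j-1$ nodes.

Condition on all $f_{e,J}$ with $J\notin\{J_1,\dots,J_j\}$. Then
$$\theta_e(\omega_i)=\text{constant}+f_{e,J_i}(\omega_i)\,G_{J_i}(\omega_i).$$
These random variables are independent. By Lemma 1, each is uniform on a set of $2^r$ distinct reals. The Schwartz–Zippel lemma [20] bounds the probability that $Q$ vanishes at such a point by $\deg(Q)/2^r$. ∎

### 3.2 Claims and views

Put $H=Br^6$. An *exponent* for a type with $j$ literals is a tuple $\alpha=(\alpha_1,\dots,\alpha_j)$ of vectors $\alpha_i\in\mathbb Z_{\ge0}^d$, each with coordinate sum $|\alpha_i|\le D$. For a vector $x$ of length $d$, write $x^{\alpha_i}=\prod_e x_e^{\alpha_{i,e}}$.

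A *claim* $\mu$ specifies a polynomial $\mu_{\tau,\alpha}\in\mathbb Z[Y_1,\dots,Y_j]$ for every type $\tau$ and exponent $\alpha$. This polynomial must have degree at most $crD$ in each variable, and its Chebyshev coefficients must have absolute value at most $MH^{kD}$.

The intended claims arise as follows. Let $a_1,\dots,a_m\in\mathbb Z[Y]^d$ have entries of degree less than $cr$ and norm at most $H$. By (1), their *moments*
$$\mu_{\tau,\alpha}=\sum_{C\in\tau}\prod_{i=1}^j a_{u_i(C)}(Y_i)^{\alpha_i}\tag{2}$$
form a claim.

A claim can be written with
$$O\bigl((rb)^k(D+1)^{kd}(crD+1)^k(\log M+D\log H)\bigr)$$
bits. When $r$ is large and $r\ge\log M$, this is at most $r^A$ for a constant $A\ge1$. We now fix $r$ to be the largest power of two not exceeding $N^{1/(2A)}$. Since $\log M=O(\log N)$, there are at most $2^{\sqrt N}$ claims.

**Plausible claims.** Write $P_\tau(t)=\sum_\beta p_{\tau,\beta}\,t^\beta$. Let $\alpha(\tau,\beta)$ be the exponent whose $i$-th vector has $\beta_i$ in coordinate $e_i$ and zeros elsewhere. The *penalty* of a claim is
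$$\mathrm{pen}(\mu)=\sum_\tau\sum_\beta p_{\tau,\beta}\;\mu_{\tau,\alpha(\tau,\beta)}(\omega_1,\dots,\omega_j),\tag{3}$$
where $\omega_1,\dots,\omega_j$ are the nodes of $\tau$.

We estimate (3) within $1/6$ in $N^{O(1)}$ time, by computing the nodes to polynomially many bits. We call $\mu$ *plausible* if the estimate is at most $1/2$. Every claim with penalty at most $1/3$ is plausible, and every plausible claim has penalty at most $2/3$.

**Views.** A *view* is a tuple $z=(z_1,\dots,z_m)$ of integer polynomials of degree less than $(c+k)r$, with Chebyshev coefficients in $[-H,H]$. The intended view in direction $\theta$ is $z_u=\langle\theta,a_u\rangle$.

A pair $(\theta,z)$ *agrees* with $\mu$ if the following polynomial identity holds for every type $\tau$ and every $\beta\in\{0,\dots,D\}^j$:
$$\sum_{C\in\tau}\prod_{i=1}^j z_{u_i(C)}(Y_i)^{\beta_i}
=\sum_{\alpha:\,|\alpha_i|=\beta_i\ \forall i}\mu_{\tau,\alpha}\prod_{i=1}^j\binom{\beta_i}{\alpha_i}\theta(Y_i)^{\alpha_i}.\tag{4}$$
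Here $\binom{\beta_i}{\alpha_i}$ is a multinomial coefficient. Agreement can be tested exactly in $N^{O(1)}$ time.

### 3.3 The equations

Set
$$\ell=(c+dk)r,\qquad W=Br^{d+7},\qquad w=W+W^{-1},\qquad W_u=W^{(2\ell+1)u}.$$
For a plausible claim $\mu$, the system $\mathcal E_\mu$ contains the equation
$$\langle\theta(w),x\rangle=\sum_{u=1}^m W_u\,z_u(w)\tag{5}$$
for each pair $(\theta,z)$ that agrees with $\mu$. The next lemma shows that packing the rows into one number loses no information.

**Lemma 5.** *Let $f_1,\dots,f_m\in\mathbb Z[Y]$ have degree at most $\ell$ and norm less than $W$. If $\sum_uW_uf_u(w)=0$, then every $f_u$ is zero.*

*Proof.* Consider the Laurent polynomial $\sum_uX^{(2\ell+1)u}f_u(X+X^{-1})$. Its summands use disjoint ranges of exponents. By (1), its coefficients are integers of absolute value less than $W$. It vanishes at $X=W$, so its lowest nonzero coefficient, if there were one, would be divisible by $W$. Hence it is zero. ∎

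Slopes have norm $O(r)$, and entries of views have norm $O(Br^7)$. So Lemma 5 shows that different directions give different left-hand sides in (5), and different views give different right-hand sides. In particular, a point satisfies at most one equation of each direction.

### 3.4 Analysis

**Lemma 6.** *If $\varphi$ is satisfiable, then $\mathrm{opt}(\mathcal E_\mu)=K$ for some plausible claim $\mu$.*

*Proof.* Write a satisfying assignment into the cells, setting unused bits to zero. For each row $u$ and coordinate $e$, apply Lemma 2 with target $\Lambda y_v$ at node $\omega$, where $v$ is the symbol of the cell $(u,\omega,e)$. This gives a polynomial $a_{u,e}$ of norm $O(Br^4)\le H$. Each value $a_{u,e}(\omega)$ is accurate and decodes to the symbol of its cell.

Let $\mu$ be the claim (2). Its penalty is the sum, over all clauses, of $P_\tau$ evaluated at the cell values of the clause. By Lemma 3, this is at most $M(k+1)2^{-r}\le1/3$. So $\mu$ is plausible.

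For a direction $\theta$, put $z_u=\langle\theta,a_u\rangle$. This polynomial has degree less than $(c+k)r$ and norm $O(Br^5)\le H$, so $z$ is a view. Identity (4) follows from the multinomial theorem. Therefore the point $x=\sum_uW_ua_u(w)$ satisfies an equation of $\mathcal E_\mu$ in every direction. ∎

**Lemma 7.** *If $\varphi$ is unsatisfiable, then $\mathrm{opt}(\mathcal E_\mu)\le KkD/2^r$ for every plausible claim $\mu$.*

*Proof.* Suppose that some $x\in\mathbb R^d$ satisfies more than $KkD/2^r$ equations. Let $I$ be the set of the corresponding pairs $(\theta,z)$. Their directions are distinct.

We first recover real values for the cells. Take any $d+1$ pairs of $I$. For each $u$, let $f_u\in\mathbb Z[Y]$ be the determinant of the matrix with the $d+1$ rows $(\theta,z_u)$. Then
$$\deg f_u\le(d-1)kr+(c+k)r=\ell,\qquad \|f_u\|=O(r^{d-1}\cdot Br^7)<W.$$
The $d+1$ equations have a common solution, so their augmented matrix is singular. By linearity in its last column, $\sum_uW_uf_u(w)=0$. Lemma 5 gives $f_u=0$ for all $u$.

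Now fix a row $u$ and a node $\omega$. We have just shown that the vectors $(\theta(\omega),z_u(\omega))$, for $(\theta,z)\in I$, span a space of dimension at most $d$. The vectors $\theta(\omega)$ alone span $\mathbb R^d$. Otherwise a nonzero polynomial of degree at most one would vanish at $(\theta_2(\omega),\dots,\theta_d(\omega))$ throughout $I$, contrary to Lemma 4. Hence there is a vector $x_{u,\omega}\in\mathbb R^d$ with
$$z_u(\omega)=\langle\theta(\omega),x_{u,\omega}\rangle\qquad\text{for all }(\theta,z)\in I.\tag{6}$$

Let the value of the cell $(u,\omega,e)$ be the $e$-th coordinate of $x_{u,\omega}$. Define the real moments
$$\nu_{\tau,\alpha}=\sum_{C\in\tau}\prod_{i=1}^j x_{u_i(C),\omega_i}^{\alpha_i}.$$
The cell values decode to an assignment, which falsifies some clause. By properties 1 and 2 of Lemma 3,
$$\sum_\tau\sum_\beta p_{\tau,\beta}\,\nu_{\tau,\alpha(\tau,\beta)}\ge1>\mathrm{pen}(\mu).$$
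Comparing with (3), we find a type $\tau$ and an exponent $\alpha^*$ with $\nu_{\tau,\alpha^*}\ne\mu_{\tau,\alpha^*}(\omega_1,\dots,\omega_j)$.

Put $\beta_i=|\alpha_i^*|$, and let $t_i=(1,t_{i,2},\dots,t_{i,d})$, where the $t_{i,e}$ are indeterminates. Consider
$$Q=\sum_{\alpha:\,|\alpha_i|=\beta_i\ \forall i}\bigl(\nu_{\tau,\alpha}-\mu_{\tau,\alpha}(\omega_1,\dots,\omega_j)\bigr)\prod_{i=1}^j\binom{\beta_i}{\alpha_i}t_i^{\alpha_i}.$$
Since the sums $|\alpha_i|$ are fixed, different exponents give different monomials. Thus $Q$ is nonzero, and its degree is at most $kD$.

For $(\theta,z)\in I$, evaluate (4) at $Y_i=\omega_i$ and expand its left-hand side using (6). The result says that $Q$ vanishes at $t_i=\theta(\omega_i)$. The nodes of $\tau$ have distinct colors, so Lemma 4 gives $|I|\le KkD/2^r$, a contradiction. ∎

**Size of the systems.** The number of pairs $(\theta,z)$ is
$$n=K(2H+1)^{m(c+k)r}.$$
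We have $b\le\log(2H+1)\le b(1+7/q)\le b(1+\eta/4)$. By the choices of $m$ and $c$,
$$\frac Nd\le\log n\le(1+\eta/4)^2\,\frac Nd+O(rb)\le(1+\eta)\frac Nd.\tag{7}$$

Multiply (5) by $W^\ell$ and rename $W^\ell x_1$ as $x_1$. The equations then have the form required in Section 1. Their coefficients are integers of $O(m\ell\log W)=O(mrb)=O(\log n)$ bits. Finally, pad each system to exactly $n$ equations with new equations of the form $x_1=y$. This raises its optimum by at most one. Each system is built in $nN^{O(1)}$ time.

Let $\delta=1/(3A)$. If $\varphi$ is satisfiable, some padded system has optimum at least $K$. If it is not, then, since $K\ge2^r$, every padded system has optimum at most
$$K(kD+1)/2^r<K/2^{N^\delta}.\tag{8}$$

**Theorem 8.** *Assume SETH. For every integer $d\ge2$ and every $\varepsilon>0$, there is a $\delta>0$ such that no $O(n^{d-\varepsilon})$-time algorithm computes a $2^{(\log n)^\delta}$-approximation of $\mathrm{opt}(\mathcal E)$ for systems $\mathcal E$ of $n$ equations in $d$ unknowns.*

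*Proof.* We may assume $\varepsilon\le1$. Put $\eta=\varepsilon/(5d)$, and choose $k$ such that $k$-SAT has no $O(2^{(1-\eta)N})$-time algorithm.

The sparsification lemma [17] gives a constant $C_0=C_0(k,\eta)$ with the following property. In $2^{\eta N}N^{O(1)}$ time, any $k$-CNF formula on $N$ variables can be written as a disjunction of at most $2^{\eta N}$ $k$-CNF formulas, each with at most $C_0N$ clauses. In each of these, at most $\eta N$ variables occur in more than $kC_0/\eta$ clauses. Branch on their values, and keep them as unused variables. Decide directly any formula that has an empty clause or no clauses. At most $2^{2\eta N}$ formulas remain, and they satisfy the assumptions of Section 2 with $\Delta=\lceil k^2C_0/\eta\rceil$.

Let $\delta$ be the constant in (8) for these parameters, and suppose that the algorithm exists. Run it on every padded system of every formula. By (7), $\log n\le N$, so its ratio is at most $2^{N^\delta}$. By Lemma 6 and (8), the original formula is satisfiable if and only if some returned value exceeds $K(kD+1)/2^r$.

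Since $d-\varepsilon\ge1$, the total time is at most
$$2^{2\eta N+\sqrt N}\,n^{d-\varepsilon}N^{O(1)}\le2^{(2\eta+(1+\eta)(1-5\eta)+o(1))N}\le2^{(1-2\eta+o(1))N}.$$
This contradicts the choice of $k$. ∎

**Remark.** A polynomial ratio does lower the exponent. Split the equations into $\rho$ groups of nearly equal size and solve each group exactly. The best value found is a $\rho$-approximation, and the total time is $O(n^d/\rho^{d-1})$.

## 4 Extensions

Our systems have small integer coefficients, so thickening their hyperplanes slightly does not change the maximum depth. This carries Theorem 8 over to problems that do not ask for exact incidences. Appendix A has the proofs.

### 4.1 Extending to noisy data and simplices

In the *maximum consensus* problem, the input is a system and a threshold $t>0$. The objective is the largest number of equations that one point satisfies up to an additive error of $t$.

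**Theorem 9.** *Assume SETH. For every $d\ge2$ and $\varepsilon>0$, there is a $\delta>0$ such that neither of the following can be approximated within $2^{(\log n)^\delta}$ in $O(n^{d-\varepsilon})$ time:*

1. *the maximum consensus of $n$ equations in $d$ unknowns;*
2. *the maximum depth of $n$ closed, full-dimensional simplices in $\mathbb R^d$.*

### 4.2 Extending to polygon overlap

The *maximum overlap* of two polygons $P$ and $Q$ is $\max_{v\in\mathbb R^2}\mathrm{area}((P+v)\cap Q)$. In our instances, $P$ has one small square for each direction, and $Q$ has one thin parallelogram for each equation.

**Theorem 10.** *Assume SETH. For every $\varepsilon>0$, there is a $\delta>0$ such that the maximum overlap of two simple polygons with $n$ vertices in total cannot be approximated within $2^{(\log n)^\delta}$ in $O(n^{2-\varepsilon})$ time. This holds even if one polygon has $n^{o(1)}$ vertices.*

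## 5 Related Work

**Depth and robust fitting.** When the dimension is part of the input, Amaldi and Kann [5] proved strong inapproximability for maximum feasible subsystems of equations. With the dimension as a parameter, Giannopoulos et al. [14] proved W[1]-hardness, and Chin et al. [8] did so for maximum consensus. These results do not determine the exponent in any particular dimension.

For fixed dimension, Gajentaan and Overmars [13] showed that detecting three concurrent lines is 3SUM-hard. Erickson and Seidel [10] proved an $\Omega(n^d)$ bound for degeneracy testing in a restricted model. After the 3SUM algorithm of Alman and Vassilevska Williams [4], the hardness of such problems was revisited by Fischer [11] and in [21]. These are the closest recent works. We claim no novelty for lower bounds on the exact problems; our contribution is the approximation gap.

**Polygon overlap.** Cheong et al. [7] approximate the maximum overlap with additive error. Har-Peled and Roy [15] obtain relative error in near-linear time for polygons that consist of a constant number of convex pieces. Abrahamsen et al. [3] give algorithms and conditional lower bounds for the exact problem. Theorem 10 shows that, under SETH, a truly subquadratic constant-factor approximation needs some restriction on the polygons.

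**Hardness of approximation in P.** Enumerating a short proof and letting the instance carry out a randomized check is the distributed PCP method of Abboud et al. [2]. It builds on a protocol of Aaronson and Wigderson [1], and Karthik et al. [18] extended it to many parties. We follow this outline. Our setting differs in that each check sees only one linear projection of the assignment, and all checks must fit into $\mathbb R^d$. Identity (4) is a discrete form of the classical moment conditions for the Radon transform [19].

## 6 Conclusion and future work

We proved that, under SETH, every constant or polylogarithmic approximation of the deepest point of $n$ hyperplanes in $\mathbb R^d$ needs $n^{d-o(1)}$ time. This matches the time needed to build the whole arrangement.

Two questions remain. First, can the ratio $2^{(\log n)^\delta}$ in Theorem 8 be raised to $n^\delta$? By the remark after that theorem, this would be best possible up to the value of $\delta$. Second, does a similar bound hold for the largest number of collinear points when vertical lines are allowed? Our parallel families dualize to heavily populated vertical lines, so the reduction does not apply to that problem.

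## A Missing proofs from Section 4

Let $\mathcal E$ be a system whose coefficients and right-hand sides have absolute value at most $U=n^{O(1)}$, where $U\ge1$ is an integer. Put
$$R=d!\,U^d,\qquad t_0=\frac1{2(d+1)R}.$$

**Lemma 11.** *If one point satisfies a subset of $\mathcal E$ up to additive error $t_0$, then that subset has an exact solution in $[-R,R]^d$.*

*Proof.* Write the equations as $\langle s_i,x\rangle=y_i$, and suppose that the subset is inconsistent. A minimal inconsistent subset has $j\le d+1$ equations, and its vectors $s_i$ have rank $j-1$. Their minors give integers $\lambda_i$ with $|\lambda_i|\le R$, $\sum_i\lambda_is_i=0$ and $\sum_i\lambda_iy_i\ne0$. For the approximate solution $x$, we obtain
$$1\le\Bigl|\sum_i\lambda_i\bigl(y_i-\langle s_i,x\rangle\bigr)\Bigr|\le(d+1)Rt_0=\tfrac12,$$
a contradiction. So the subset is consistent. Setting its free variables to zero and applying Cramer's rule gives a solution in $[-R,R]^d$. ∎

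### A.1 Proof of Theorem 9

By Lemma 11, the maximum consensus at threshold $t_0$ equals $\mathrm{opt}(\mathcal E)$.

For simplices, fix a simplex in $\mathbb R^{d-1}$ that contains $[-R,R]^{d-1}$ and has integer coordinates of size $O(R)$. Each hyperplane of $\mathcal E$ is a graph over $(x_2,\dots,x_d)$. Lift the $d$ vertices of the fixed simplex to this hyperplane. Obtain one more vertex by moving a lifted vertex by $t_0$ in the $x_1$-direction.

The resulting $d$-simplex contains every point of the hyperplane that lies in $[-R,R]^d$. All its points satisfy the equation up to error $t_0$. By Lemma 11, the maximum depth of the $n$ simplices equals $\mathrm{opt}(\mathcal E)$. Both statements now follow from Theorem 8. ∎

### A.2 Proof of Theorem 10

Let $d=2$, and let $\mathcal E$ be a padded system from Section 3. Group its equations as $x_1+s_ix_2=y$ with $y\in S_i$, for $i=1,\dots,K$. Recall that $K=n^{o(1)}$. Put
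$$Z=U(R+3),\qquad a=\frac{t_0}{2(U+1)},\qquad p_i=10Z(2Ki^2+i).$$

The differences $p_j-p_i$ over ordered pairs $i\ne j$ are distinct nonzero multiples of $10Z$. Indeed, $(p_j-p_i)/(10Z)=2K(j^2-i^2)+(j-i)$. Its residue modulo $2K$ determines $j-i$, and its value then determines $j+i$.

Let $P_i=(p_i,0)+[-a,a]^2$, and let
$$Q_i=(p_i,0)+\bigcup_{y\in S_i}\bigl\{x:\ |x_1+s_ix_2-y|\le t_0/2,\ |x_2|\le R+1\bigr\}.$$
The set $Q_i$ lies within horizontal distance $Z$ of $p_i$, and all $n$ parallelograms are pairwise disjoint.

Form $P$ by joining the squares with a thin rectangle along the $x_1$-axis. Form $Q$ by attaching a thin horizontal rectangle directly below the parallelograms. Give each rectangle area at most $2a^2$. Then $P$ and $Q$ are simple polygons, with $O(K)$ and $\Theta(n)$ vertices respectively, and their coordinates are $O(\log n)$-bit rationals.

Let $v\in[-R,R]^2$ be an optimal solution of $\mathcal E$. Whenever $v$ satisfies an equation of group $i$, we have $P_i+v\subseteq Q_i$. So the maximum overlap is at least $4a^2\,\mathrm{opt}(\mathcal E)$.

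Conversely, let $v$ be any translation. If $P_i+v$ meets $Q_j$, then $|v_1-(p_j-p_i)|\le Z+1$. If this happens for some $i\ne j$, then it happens for no other pair, so only one square meets a parallelogram. Otherwise a square $P_i+v$ can meet only $Q_i$. When it does, $v$ satisfies an equation of group $i$ up to error $t_0$. By Lemma 11, this happens for at most $\mathrm{opt}(\mathcal E)$ squares. The two rectangles add at most $4a^2$ to the overlap.

The maximum overlap therefore lies between $4a^2\,\mathrm{opt}(\mathcal E)$ and $8a^2\,\mathrm{opt}(\mathcal E)$. Halving $\delta$ absorbs both the factor $2$ and the constant-factor growth in input size. The proof of Theorem 8 now gives the result. ∎
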